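\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\kk{\mathbf{k}}
\def\Sp{\mathcal{S}}
\def\Cy{\mathcal{C}}
\def\An{\mathcal{A}}
\def\bv{\mathbf{v}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\be{\mathbf{e}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}

\begin{document}

\title[A six-vertex theorem for Legendrian knots]{A six-vertex theorem for Legendrian knots in the Cauchy-Riemann $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of the cubic cr-invariant of a Legendrian knot in the $3$-sphere, its sextactic points, are related to its Legendrian isotopy class. We prove that a knot bounding a Lagrangian disc, in particular any unknot with Thurston-Bennequin invariant $-1$, has at least six sextactic points. No convexity or smallness is assumed, and the bound is sharp. The Maslov index of a closed Legendrian curve is expressed as a weighted integral of its cubic form. Closed curves with Maslov index $\pm1$ and no sextactic points are shown to be torus knots of type $(-n-1,n)$.
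\end{abstract}
\maketitle

\section{Introduction}

Musso and Salis \cite{MS} proposed to relate the topology of Legendrian knots to their Cauchy-Riemann (cr) differential invariants. To a Legendrian curve in ${\rm S}^3$ they attach a cubic form $\mathfrak a=a\,dt^3$. It vanishes identically on the \emph{cycles}, which are the $\R$-circles of complex hyperbolic geometry \cite{Go}. Its zeros, the \emph{sextactic points}, are the points where the osculating cycle has higher contact than usual. A curve without such points is \emph{generic}. In \cite{MS} the closed critical curves of $\int|a|^{1/3}dt$ are determined and their knot invariants are computed in examples. A cr-invariant knot energy was recently introduced in \cite{MO}. Here we ask what the Legendrian isotopy class of a knot forces on the cubic form of \emph{all} its representatives.

There are two classical models for this question. Mukhopadhyaya \cite{Mu} proved that a convex plane curve has four vertices and six sextactic points. Arnold \cite{Ar1,Ar2} proposed that in theorems of this kind convexity can be replaced by a condition on a Legendrian knot type. His four-vertex and four-cusp conjectures for wave fronts were proved by Chekanov and Pushkar' \cite{CP}, and his three-cusp conjecture by Guillermou \cite{Gu}. In the cr-sphere, the Sturm-Hurwitz theorem gives six sextactic points for infinitesimal deformations of a cycle. We show that they survive every Legendrian isotopy, and that they are present on many non-trivial knots. To our knowledge, no global lower bound was known.

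Regard a Legendrian knot $K\subset{\rm S}^3$ as a knot in the standard contact $\R^3$ by removing a point. We call $K$ \emph{rigid} if its Maslov index is zero and its Chekanov algebra \cite{Ch} has a graded augmentation over $\Z/2$ whose linearized homology $LCH_0$ vanishes. This depends only on the Legendrian isotopy class. A Lagrangian disc $D$ filling $K$ gives an augmentation with $LCH_0\cong H^1(D)=0$ \cite{EHK,DR}. Hence the unknot with Thurston-Bennequin invariant $\mathfrak{tb}=-1$ and all Lagrangian slice knots are rigid. So is the figure-eight knot with $\mathfrak{tb}=-3$ \cite{CN}. All curves in this paper are of class $C^\infty$.

\begin{thmA}
The cubic form of a rigid Legendrian knot which is not a cycle changes sign at least six times. In particular, a Legendrian knot which is Legendrian isotopic to a cycle, or which bounds a Lagrangian disc, has at least six sextactic points.
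\end{thmA}

The bound is attained. The smooth knot type does not suffice: there are unknots with $\mathfrak{tb}=-2$ and no sextactic points, and unknots with $\mathfrak{tb}=-3$, Maslov index zero and two sextactic points. A very special case of Theorem A is a statement about plane curves.

\begin{cor}
Let a closed immersed plane curve have exactly one double point, which is transverse, and signed area zero. Let $k$ be its curvature as a function of arc length. Then $k''+\frac29k^3$ changes sign at least six times, unless the curve is a lemniscate of Bernoulli.
\end{cor}

The other two results concern closed curves which need not be embedded. We write $\mathfrak r$ for the Maslov index.

\begin{thmB}
On every closed Legendrian curve there is an explicit positive function $\varrho$ such that $\mathfrak r=-\oint a\varrho\,dt$. Hence a generic closed curve has $\mathfrak r\neq0$. Moreover, a point of the sphere lies on at most $4|\mathfrak r|/3$ of the osculating cycles of a generic closed curve.
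\end{thmB}

\begin{thmC}
A generic closed Legendrian curve with $|\mathfrak r|=1$ is embedded. It is a torus knot of type $(-n-1,n)$, $n\ge1$, with $\mathfrak{tb}=-n(n+1)$. A Legendrian isotopy class with $|\mathfrak r|\le1$ contains a generic knot if and only if it contains, with one of its orientations, one of the knots
$$\gamma_n(t)=(2n+1)^{-1/2}\big(\sqrt n\,e^{i(n+1)t},\sqrt{n+1}\,e^{-int}\big)\in{\rm S}^3\subset\C^2,\qquad n\ge1.$$
\end{thmC}

The scheme of the proof of Theorem A comes from the method of extremal inscribed conics, as developed by Thorbergsson and Umehara \cite{TU}, from whom we borrow the word \emph{clean}. A space curve has no inside, so the notion of an inscribed cycle needs a substitute. We obtain one from a sheaf with microsupport on the knot, by a threshold construction in the spirit of Viterbo's spectral numbers \cite{Vi}. Rigidity is used once, in Lemma \ref{interlace}, whose proof adapts Guillermou's Mayer-Vietoris argument with linked points \cite{Gu}. The last assertion of Theorem B is a relative of the Tait-Kneser theorem \cite{GTT}. We do not decide whether Theorem A extends to knots with exact Lagrangian fillings of positive genus.

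\medskip
Section 2 describes the manifold of cycles. Section 3 studies the contact between a knot and a cycle. In Section 4 we attach an integer weight to each cycle disjoint from the knot and determine how it jumps. Theorem A is proved in Section 5. Section 6 contains the proofs of Theorems B and C, the examples and the proof of the Corollary.

\section{Preliminaries}

\subsection{The cr-sphere}
As in \cite{MS}, equip $\C^3$ with the form $\langle\mathbf u,\bv\rangle=i(\bar u^1v^3-\bar u^3v^1)+\bar u^2v^2$. The sphere is the set $\Sp\subset\mathbb{CP}^2$ of null lines. The connected group ${\rm G}\cong{\rm SU}(2,1)$ acts doubly transitively on $\Sp$ and preserves the cooriented contact structure $\xi=\ker\zeta$, where $\zeta=\im\langle\bv,d\bv\rangle/|\bv|^2$. The points other than ${\rm P}_\infty=[0:0:1]$ are
$$[1:w:\nu+\tfrac i2|w|^2],\qquad w=x+iy\in\C,\quad\nu\in\R.$$
We put $z=(\nu+xy)/2$ and identify $\Sp\setminus\{{\rm P}_\infty\}$ with $\R^3$ by means of $(x,y,z)$. Then $\zeta$ is a positive multiple of $dz-y\,dx$. The \emph{front} of a curve is its projection to the $(x,z)$-plane.

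\subsection{Cycles}
Let $V\subset\C^3$ be a real form on which $\langle\,,\rangle$ is real. The null vectors of $V$ define a closed Legendrian curve, a \emph{cycle}. The cycles form a $5$-dimensional homogeneous space $\Cy$ of ${\rm G}$. Those through ${\rm P}_\infty$ are the Legendrian lifts of the straight lines of the $w$-plane, and the others project to lemniscates of Bernoulli \cite[Chapter 4]{Go}. A knot Legendrian isotopic to a cycle is a \emph{standard unknot}. These are exactly the unknots with $\mathfrak{tb}=-1$ \cite{EF}.

The \emph{velocity} of a path of cycles $C_u$ is the function $\zeta(\partial_u)$ on $C_u$. It does not depend on how the cycles are parameterized.

We use two kinds of one-parameter groups. For distinct points $p=[\bp]$ and $q=[\bq]$ of $\Sp$, and a unit vector $\mathbf n$ orthogonal to $\bp$ and $\bq$, put
$$T^{\bp}_c\bv=\bv+ic\langle\bp,\bv\rangle\bp,\qquad R_\theta\bv=\bv+(e^{i\theta}-1)\langle\mathbf n,\bv\rangle\mathbf n.$$
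Note that $T^\bp_c$ fixes $p$ and acts trivially on $\xi_p$.

\begin{lemma}\label{velocity}
{\rm(i)} The velocity identifies ${\rm T}_C\Cy$ with a $5$-dimensional space of functions on $C$ whose non-zero members have at most four zeros, counted with multiplicity. Hence any five Hermite interpolation conditions are satisfied by a unique velocity.

{\rm(ii)} The velocity of $T^\bp_cC$ is positive away from $p$. If $p\in C$, it vanishes to order four at $p$.

{\rm(iii)} The cycles through $p$ and $q$ form one orbit $R_\theta C$, $\theta\in\R/\pi\Z$, called their \emph{pencil}. Exactly one of them is tangent to a given line of $\xi_p$, or of $\xi_q$. The velocity of the pencil has double zeros at $p$ and $q$ and is positive elsewhere.
\end{lemma}

\begin{proof}
The Lie algebra of ${\rm G}$ is $\mathfrak{so}(V)\oplus i\,{\rm Sym}_0(V)$. A traceless symmetric endomorphism $S$ of $V$ gives the velocity $\langle\bv,S\bv\rangle/|\bv|^2$. The conic $C$ is parameterized by binary quadratic forms, so the numerator is a binary quartic, which is non-zero if $S\ne0$. This proves (i).

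The numerators in (ii) and (iii) are $|\langle\bp,\bv\rangle|^2$ and $|\langle\mathbf n,\bv\rangle|^2$. The first vanishes on $\Sp$ only at $p$. On the cycles in question, they are the squares of the equations of the tangent line at $p$ and of the secant $pq$. Finally, if $p$ is the origin and $q={\rm P}_\infty$, the pencil consists of the lines through the origin in the plane $\nu=0$, and $R_\theta$ is the rotation $w\mapsto e^{i\theta}w$.
\end{proof}

\section{Legendrian curves}

\subsection{Osculating cycles}
We recall from \cite{MS} that a Legendrian curve $\gamma$ has a lift $\Gamma$ with $\det(\Gamma,\Gamma',\Gamma'')=i$, unique up to a cube root of unity. It satisfies
\begin{equation}\label{gram}
\begin{gathered}
\langle\Gamma,\Gamma\rangle=\langle\Gamma,\Gamma'\rangle=\langle\Gamma',\Gamma''\rangle=0,\\
\langle\Gamma',\Gamma'\rangle=-\langle\Gamma,\Gamma''\rangle=1,\qquad\langle\Gamma'',\Gamma''\rangle=2b,
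\end{gathered}
\end{equation}
and the equations of its Wilczynski frame amount to
\begin{equation}\label{ode}
\Gamma'''+2b\Gamma'+b'\Gamma=ia\Gamma .
\end{equation}
Here $a$ and $b$ are real, and $a\,dt^3$ is independent of the parameter. Conversely, any two real functions $a,b$ and an initial frame determine a Legendrian curve.

The \emph{osculating cycle} $C_t$ is defined by the real span $V_t$ of $\Gamma(t),\Gamma'(t),\Gamma''(t)$. If $\bv=\alpha\Gamma+\beta\Gamma'+\delta\Gamma''$ has real coefficients, then $\bv'\equiv ia\delta\Gamma$ modulo $V_t$. So the velocity of $C_t$ is
\begin{equation}\label{oscvel}
-a(t)\,|\langle\Gamma(t),\bv\rangle|^2/|\bv|^2 .
\end{equation}

Let now $\gamma:\R/\Z\to\Sp$ parameterize a knot $K$. Fix coordinates $(x,y,z)$ on a standard neighborhood of $K$ such that $\gamma(t)=(t,0,0)$ and $\zeta$ is a positive multiple of $dz-y\,dx$. Near $\gamma(t)$, the cycle $C_t$ is the $1$-jet $\{(x,f_t'(x),f_t(x))\}$ of a function $f_t$, and $\partial_tf_t$ is a positive multiple of the velocity. Since $f_x(x)=0$, integration of \eqref{oscvel} gives
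\begin{equation}\label{osc}
f_t(x)=\int_t^xa(u)(x-u)^4g(x,u)\,du,\qquad g\text{ smooth and positive}.
\end{equation}

\subsection{Contact with a cycle}
Let $C$ be a cycle and $p\in C\cap K$. Near $p$, write $C$ as the $1$-jet of a function $f$. (If $C$ is tangent to $\partial_y$, first apply a contact shear fixing the $x$-axis.) The point $p$ has \emph{order} $\mu$ if $f$ vanishes there to order $\mu+1$. The \emph{total order} $|C|$ is the sum of the orders of all points of $C\cap K$. By \eqref{osc}, $\gamma(t)$ has order $4$ on $C_t$ if $a(t)\ne0$, order $5$ at a simple zero of $a$, and higher order at a multiple zero.

\begin{lemma}\label{normal}
Suppose that $|C|\le5$, and let $p_1,\dots,p_k$ be the points of $C\cap K$, of orders $\mu_1,\dots,\mu_k$. There are coordinates on $\Cy$, centered at $C$ and including functions $\lambda_{ij}$, $0\le j<\mu_i$, with the following property. After a change of the variable $x$ depending smoothly on the cycle, the function representing a nearby cycle near $p_i$ is
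$$P_i(u)=\pm u^{\mu_i+1}+\sum_{j<\mu_i}\lambda_{ij}u^j .$$
\end{lemma}

\begin{proof}
The polynomials $P_i$ are the versal unfoldings of $\pm u^{\mu_i+1}$ \cite[Chapter 6]{BG}, so smooth functions $\lambda_{ij}$ with this property exist. Their differentials at $C$ are independent because, by Lemma \ref{velocity}(i), the $(\mu_i-1)$-jets of a velocity at the points $p_i$ are arbitrary.
\end{proof}

A nearby cycle meets $K$ exactly at the multiple real roots of the $P_i$. The polynomials with $n$ simple real roots and no other real root form a connected set. Thus the nearby cycles disjoint from $K$ fall into connected \emph{chambers}, labelled by the numbers $n_i$ of real roots of the $P_i$.

\begin{defn}
A point $p$ of order one is \emph{simple}. Its two labels are called its \emph{sides}, the side $+$ being the one entered by a velocity which is positive at $p$. If $C$ is oriented, the \emph{sign} of $p$ is that of $d\zeta(\tau_K,\tau_C)$, where $\tau_K,\tau_C$ are positive tangent vectors.

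A point of order three with $f\ge0$ is \emph{supporting}. Its sides $+$ and $-$ are the labels $n=0$ and $n=2$. Its sign is positive if $C$ is oriented like $K$ there, and negative otherwise.
\end{defn}

Replacing $u^4$ by $u^4+\lambda u^2$, with $\lambda>0$ small, turns a supporting point into a simple point with the same sides and the same sign.

\begin{lemma}\label{rotate}
Let $p$ be a supporting point of $C$, where $|C|\le5$, and let $R_\theta C$ be a pencil through $p$. For small $\theta\ne0$, the point $p$ is simple on $R_\theta C$ and is the only point of $R_\theta C\cap K$ near $p$. Its sides $+,-$ correspond to the labels $0,2$ of $C$ if $\theta>0$, and to the labels $4,2$ if $\theta<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{velocity}(iii), $R_\theta C$ is represented by $f+\theta(x-x(p))^2g$ with $g>0$. For $\theta>0$ this function has a non-degenerate minimum at $p$ and no other zero. For $\theta<0$ it has a non-degenerate maximum at $p$ and is positive at a fixed distance from $p$. Being equivalent to a quartic, it has exactly two more zeros, both simple.
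\end{proof}

\subsection{General position}
We say that $K$ is in \emph{general position} if the following hold.
\begin{itemize}
\item[(G1)] Every cycle has total order at most $5$.
\item[(G2)] If $p\ne q$ lie on $K$, and two cycles through both have order $\ge3$ at $p$ and at $q$ respectively, then neither meets $K$ at a third point.
\end{itemize}
By (G1), the zeros of $a$ are then simple.

\begin{lemma}\label{generic}
Suppose that $a\not\equiv0$ changes sign exactly $2m<\infty$ times. Then $K$ is a $C^\infty$-limit of Legendrian knots in general position with exactly $2m$ sextactic points.
\end{lemma}

\begin{proof}
Choose a function $\phi$ with exactly $2m$ zeros, all simple, such that $a\phi\ge0$. For $\epsilon>0$, the function $a+\epsilon\phi$ has the same zeros as $\phi$, and they are simple. Let $J$ be a closed interval on which $a\ne0$. Solve \eqref{ode} with coefficients $(a+\epsilon\phi,b)$ along a turn which begins and ends by traversing $J$. The result is the $1$-jet of a $C^\infty$-small function over $K$, and we close it up with a cutoff inside $J$. For small $\epsilon$ this creates no sextactic point. So we may assume that $a$ has exactly $2m$ zeros, all simple. This condition is open.

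Now consider the $1$-jets over $K$ of the small trigonometric polynomials $\chi$ of degree $\le6$. Up to $13$ Hermite conditions on $\chi$ are independent. If (G1) fails, some cycle has $k$ points of orders at least $\mu_i\geq1$, with $\sum\mu_i=6$. A cycle with $k$ marked points depends on $5+k$ parameters and imposes $\sum(\mu_i+1)=6+k$ conditions on $\chi$. If (G2) fails, the two points, the two cycles and the third point depend on $6+2+1=9$ parameters and impose $4+4+2=10$ conditions. In both cases the bad polynomials lie in the smooth image of a manifold of smaller dimension, hence in a set of measure zero.
\end{proof}

\section{The weight of a cycle}

\subsection{Simple sheaves}
Let $\kk=\Z/2$. Identify $\R^3$ with the space of downward cotangent rays of the $(x,z)$-plane. A \emph{simple sheaf} along a Legendrian knot $K\subset\R^3$ is a bounded complex of sheaves of $\kk$-vector spaces on the plane, with compact support, whose microsupport outside the zero section is the cone over $K$, and whose microstalks are one-dimensional. We write $\dim$ for the total dimension of cohomology. We use the following known facts.

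\smallskip
\noindent(F1) \cite[\S\S3, 5]{STZ}, \cite[\S7.5]{KS}. Suppose that the front has only cusps and crossings. A simple sheaf is locally constant off the front. Each arc gives a map from the stalk below it to the stalk above it, whose cone is the microstalk. The degree of the microstalk is constant along a strand and changes by one at a cusp. At a cusp, the composite of the two maps, from the outside through the inside to the outside, is an isomorphism. Near a crossing, such sheaves are equivalent to commutative squares of stalks with acyclic total complex. An endomorphism over an open set $U$ acts on the microstalks by a locally constant function on the part of $K$ above $U$.

\smallskip
\noindent(F2) \cite{GKS}, \cite[Theorem 4.1]{STZ}. A Legendrian isotopy of a link in $\R^3$ induces an equivalence of the categories of compactly supported sheaves with microsupport in the link. It preserves simplicity and all $\Ext$ groups, is compatible with passing to sublinks, and is the identity for a constant isotopy. In particular, a standard unknot $C\subset\R^3$ has a simple sheaf $E_C$, unique up to shift, since this is clear for the front with two cusps and no crossings.

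\smallskip
\noindent(F3) \cite[Theorem 7.1 and \S5]{NRSSZ}. A graded augmentation of $K$ determines a simple sheaf $F$ with $\Ext^j(F,F)\cong LCH_{1-j}$.

\smallskip
From now until the end of Section 5, $K\subset\R^3$ is rigid and in general position. By (F3) we can fix a simple sheaf $F$ along $K$ with
\begin{equation}\label{rigid}
\Ext^1(F,F)=0 .
\end{equation}

\begin{defn}
The \emph{weight} of a standard unknot $C\subset\R^3\setminus K$ is $h(C)=h_F(C)=\sum_j\dim\Ext^j(E_C,F)$.
\end{defn}

By (F2), the weight is invariant under Legendrian isotopy in $\R^3\setminus K$. The track of an isotopy has measure zero, so an element of ${\rm G}$ close to the identity moves it off ${\rm P}_\infty$. Hence $h$ extends uniquely to an isotopy invariant of standard unknots in $\Sp\setminus K$. In particular it is constant on each chamber.

The fiber of the front projection over $(x,z)$, together with ${\rm P}_\infty$, is a cycle. We denote it by $\ell_{x,z}$. The next lemma holds for any simple sheaf along any knot.

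\begin{lemma}\label{stalk}
{\rm(i)} Let $\Phi_u$ be a contact isotopy of $\Sp$ with $\Phi_0={\rm Id}$ and $\Phi_1K\subset\R^3$. There is a simple sheaf $F'$ along $\Phi_1K$ such that $\Ext^*(F',F')\cong\Ext^*(F,F)$ and $h_{F'}(\Phi_1C)=h_F(C)$ for all $C$.

{\rm(ii)} If the front has only cusps and crossings and does not contain $(x,z)$, then $h(\ell_{x,z})=\dim F_{(x,z)}$.
\end{lemma}

\begin{proof}
(i) After composing $\Phi_u$ with a small loop in ${\rm G}$, we may assume that the path $\Phi_u^{-1}({\rm P}_\infty)$ misses $K$. Transport $F$ along $\Phi_uK$ to get $F'$. A small isotopy moves any given $C$ off this path as well. Now apply (F2) to the link $\Phi_u(K\cup C)$.

(ii) Both sides are locally constant in $(x,z)$. So we may assume that the point is the origin and that the line $x=0$ contains no cusp or crossing. Let $D$ be an open square centered at the origin and containing the support of $F$. Rotate $\ell_{0,0}$ to the line $w=\rho e^{i\theta}$, $\nu=0$, with $\theta$ slightly less than $\pi/2$. Its front is the narrow parabola $z=\frac12x^2\tan\theta$. Next apply the element $(v^1,v^2,v^3)\mapsto(v^1+\epsilon v^3,v^2,v^3)$ of ${\rm G}$, with $\epsilon>0$ small. We get a cycle $C\subset\R^3$ of the same weight, given by
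$$w=\frac{\rho e^{i\theta}}{1+i\tau},\qquad\nu=\frac{\tau^2}{\epsilon(1+\tau^2)},\qquad\tau=\frac{\epsilon\rho^2}2 .$$
For $\tau\le1$ we have $|x|\ge\frac12|\rho|\cos\theta$. For $\tau\ge1$ we have $\nu\ge1/(2\epsilon)$ and $|y|\le\epsilon^{-1/2}$, so these points do not lie over $D$. Thus the front of $C$ in $D$ is a single arc, which tends smoothly to the parabola as $\epsilon\to0$.

Let $U$ be the open part of $D$ above this arc. Up to shift, $E_C|_D$ is an extension of $\kk_U$ by a constant complex. Since $F$ has compact support and only downward microsupport, ${\rm R}\Gamma(D,F)=0$. Therefore $h(C)=\dim{\rm R}\Gamma(U,F)$.

On a thin strip around $x=0$, which we may assume to contain $U$, the sheaf $F$ is an iterated extension of shifts of sheaves $\kk_{\{z\le g(x)\}}$, where $g$ runs through the branches of the front. The set $U\cap\{z\le g(x)\}$ is contractible if $g(0)>0$ and empty if $g(0)<0$. So restriction from $U$ to a point just above the origin is an isomorphism on cohomology for each of these sheaves, and hence for $F$.
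\end{proof}

\subsection{Coupled crossings}
Consider a crossing of a front, with points $p,q\in K$ above it. Denote the four stalks by $F_{\pm\pm}$, where the first sign is $+$ above the strand of $p$ and the second is $+$ above the strand of $q$. Let $M$ be the common cone of $F_{--}\to F_{+-}$ and $F_{-+}\to F_{++}$. The difference $\dim F_{+\epsilon}-\dim F_{-\epsilon}$ is $1$ if $M[-1]\to F_{-\epsilon}$ vanishes on cohomology, and is $-1$ otherwise. The map for $\epsilon=+$ factors through the map for $\epsilon=-$. Hence
\begin{equation}\label{square}
\dim F_{++}-\dim F_{+-}-\dim F_{-+}+\dim F_{--}\in\{0,2\}.
\end{equation}
The value is $2$ exactly when the maps from $H^*F_{--}$ to $H^*F_{+-}$ and to $H^*F_{-+}$ are both surjective and have the same one-dimensional kernel. We then call the crossing \emph{coupled}. In that case both microstalks are naturally isomorphic to the shifted kernel. They have the same degree, so by (F1) the knot traverses the two strands in the same horizontal direction.

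\begin{lemma}\label{interlace}
If \eqref{rigid} holds, the pairs $\{p,q\}$ and $\{p',q'\}$ above two distinct coupled crossings do not separate each other on $K$.
\end{lemma}

\begin{proof}
Let $o$ be the first crossing and $B$ a small disc around it. The sheaf $F|_B$ is determined by the diagram $F_{+-}\leftarrow F_{--}\to F_{-+}$. Like every complex of representations of a quiver, this is the direct sum of its shifted cohomologies. Since $o$ is coupled, $F|_B$ is therefore the direct sum of a constant complex and a sheaf supported on the closed upper and lower quadrants. These quadrants are disjoint in $B\setminus o$. Let $e\in\End(F|_{B\setminus o})$ be the projection onto the summand supported on the lower one. It acts by $1$ on the microstalks of the two lower half-strands and by $0$ on those of the upper ones.

By the Mayer-Vietoris sequence
$$\End(F|_{\R^2\setminus o})\oplus\End(F|_B)\to\End(F|_{B\setminus o})\to\Ext^1(F,F)=0,$$
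we have $e=\varphi-\psi$, with $\varphi$ defined on $\R^2\setminus o$ and $\psi$ on $B$. The endomorphism $\psi$ acts by the same scalar on both sides of $p$. So $\varphi$ acts by two different scalars on the two arcs of $K\setminus\{p,q\}$. At the second crossing, $\varphi$ acts on both microstalks as it does on the common kernel. Hence $p'$ and $q'$ lie on the same arc.
\end{proof}

\subsection{The jumps of the weight}
Near a cycle $C$, we regard $h$ as a function of the labels of the chambers. For a simple or supporting point $p$, let $\Delta_ph$ be the value on the side $+$ minus the value on the side $-$. It is a function of the remaining labels.

\begin{prop}\label{rules}
Let $C$ be an oriented cycle. In {\rm(R1)--(R3)}, assume that each point of $C\cap K$ is simple or supporting.
\begin{itemize}
\item[(R1)] If $C\cap K=\{p\}$, then $\Delta_ph=\pm1$.
\item[(R2)] If $C\cap K=\{p,q\}$, then $\Delta_p\Delta_qh\in\{0,2\}$. If the value is $2$, we call $p$ and $q$ \emph{coupled} on $C$. Coupled points have the same sign.
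\item[(R3)] If $C\cap K=\{p_1,p_2,p_3\}$ and $\Delta_{p_1}\Delta_{p_2}\Delta_{p_3}h=\pm2$, the three points have the same sign. If this sign is positive, their cyclic orders on $C$ and on $K$ agree for the value $2$ and are opposite for the value $-2$.
\item[(R4)] For any $C$, changing one label from $n\ge1$ to $n+2$ increases $h$ by one.
\end{itemize}
\end{prop}

\begin{proof}
We may replace a supporting point by a simple one. By Lemma \ref{stalk}(i), we may move a point of $C\setminus K$ to ${\rm P}_\infty$ and assume that $C=\ell_{0,0}$, oriented by $y$. A simple point gives a smooth strand of the front through the origin. Its side $+$ lies above the strand, and its sign is positive when $K$ runs to the right.

We may also perturb $K$ slightly, so that the front has only cusps and crossings. Indeed, when all points are simple, the isotopy class in $\Sp\setminus K$ of a Legendrian curve $C^\infty$-close to $C$ depends only on its sides. By Lemma \ref{stalk}(ii), weights are now dimensions of stalks. Thus (R1) follows from (F1), and (R2) follows from the discussion of \eqref{square}.

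In (R3), suppose first that the value is $2$. By (R2), the second difference at any two of the points is $2$ on the side $+$ of the third. So the signs agree, and we take them positive. Number the points by increasing $y$, that is, by increasing slope of their strands. Push the second strand slightly upwards. From left to right it now crosses the first strand and then the third, each time above the remaining strand. Both crossings are therefore coupled. They give pairs $\{p_1,p_2'\}$ and $\{p_2'',p_3\}$, where $p_2''$ closely follows $p_2'$ on $K$. By Lemma \ref{interlace}, the cyclic order on $K$ is $(p_1,p_2,p_3)$.

If the value is $-2$, the second differences are $2$ on the side $-$ of the third point. Push the second strand downwards. It then crosses the third strand before the first, and the same argument gives the order $(p_3,p_2,p_1)$.

For (R4), observe that the two chambers both adjoin a cycle for which the relevant polynomial has one triple root and $n-1$ simple real roots, and which has no other point on $K$. So it suffices to treat a cycle $C=\ell_{0,0}$ with a single point on $K$, of order two. The velocities of the family $\ell_{x,z}$ are proportional to $\dot z-y\dot x$, and have arbitrary $1$-jet at that point. Hence $(x,z)\mapsto(\lambda_{10},\lambda_{11})$ is a local diffeomorphism. It takes the front to the discriminant of the cubic. So the front has a cusp, whose inside has label $3$ and whose outside has label $1$. By (F1), the outer stalk is a direct summand of the inner one, with a one-dimensional complement.
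\end{proof}

\begin{lemma}\label{monotone}
Let $q\in K$ and $p\notin K$. Let $D_\theta=R_\theta D$, $\theta_0\le\theta\le\theta_1$, be an arc of their pencil on which $q$ is always simple, and whose two ends meet $K$ only at $q$. Then $\Delta_qh(D_{\theta_0})\le\Delta_qh(D_{\theta_1})$.
\end{lemma}

\begin{proof}
Cycles with a marked simple point form a $4$-manifold. By (G1) and Lemma \ref{normal}, those of total order $2$ form a hypersurface in it, and those of higher total order form a locally finite union of submanifolds of codimension at least two. Perturb the arc in this manifold, keeping its ends, so that it avoids the latter and is transverse to the former.

The velocity of the pencil is positive at every unmarked point of $D_\theta\cap K$. These points stay away from $q$, so by compactness positivity survives a $C^1$-small perturbation. At each of the finitely many crossings of the hypersurface, the unmarked point therefore passes from its side $-$ to its side $+$. By (R2), the jump at the marked point does not decrease. Between crossings it is constant.
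\end{proof}

\section{The return map}

\subsection{Supporting cycles}
For $(t,c)$ in the half-cylinder $\An=(\R/\Z)\times(0,\infty)$, put
$$C(t,c)=T^{\Gamma(t)}_cC_t .$$
By \eqref{osc} and Lemma \ref{velocity}(ii), $\gamma(t)$ is a supporting point of $C(t,c)$. We orient $C(t,c)$ so that this point is positive. Let $W\subset\An$ be the set where $C(t,c)$ meets $K$ at some further point. By Lemma \ref{normal}, $W$ is closed, and
$$\sigma(t,c)=\Delta_{\gamma(t)}h\,(C(t,c))\in\{1,-1\}$$
is locally constant on $\An\setminus W$.

\begin{prop}\label{ends}
Fix $t$.

{\rm(i)} For all large $c$, we have $(t,c)\notin W$ and $\sigma(t,c)=1$.

{\rm(ii)} Unless $a(t)=0$ and $a'(t)>0$, we have $\sigma=-1$ at all points of $\An\setminus W$ close to $(t,0)$.
\end{prop}

\begin{proof}
(i) The vector $\bq=\Gamma''(t)+b(t)\Gamma(t)\in V_t$ is null, and $C(t,c)$ contains the point $q_c=[\bq-ic\Gamma(t)]$. Put $\psi(s)=\langle\Gamma(t),\Gamma(s)\rangle$ and $\chi(s)=\langle\bq,\Gamma(s)\rangle$. Both solve \eqref{ode} with real initial data at $s=t$, and $\psi\sim-\frac12(s-t)^2$. Taking imaginary parts in \eqref{ode} gives $\im\chi=O(|s-t|^3)$ and $\im\psi=O(|s-t|^5)$. Hence $\im(\chi/\psi)$ is bounded on $K\setminus\{\gamma(t)\}$.

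The product of $\Gamma(t)$ and $\bq-ic\Gamma(t)$ is $-1$. So any cycle through $\gamma(t)$ and $q_c$ is defined by a real form containing both vectors. If it also contains $\gamma(s)\neq\gamma(t)$, then $\chi(s)/\psi(s)+ic$ is real. For large $c$ this is impossible, and the whole pencil $R_\theta C(t,c)$ through $\gamma(t)$ and $q_c$ meets $K$ only at $\gamma(t)$.

For $0<\theta<\pi$ this point is simple, so the jump of $h$ there is independent of $\theta$. By Lemma \ref{rotate}, it equals $\sigma(t,c)$ for $\theta$ near $0$. For $\theta$ near $\pi$ it is the difference between the weights for the labels $4$ and $2$, which is $1$ by (R4).

(ii) By \eqref{osc}, $f_t$ takes negative values arbitrarily close to $t$. Use the normal form at $C_t$. For $(t',c)\notin W$ near $(t,0)$, the polynomial of $C(t',c)$ at $\gamma(t)$ is positive next to its fourfold root and negative somewhere. So it has $n\ge1$ further real roots, all simple. The sides $+$ and $-$ of $\gamma(t')$ have the labels $n$ and $n+2$, and the same label at any other point of $C_t\cap K$. By (R4), $\sigma(t',c)=-1$.
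\end{proof}

Let $\Sigma\subset W$ be the closed set of points in every neighborhood of which $\sigma$ takes both values.

\begin{prop}\label{local}
The set $W$ is nowhere dense. Near each of its points, $\Sigma$ is the graph of a continuous function of $t$, with $\sigma=1$ above it and $\sigma=-1$ below it. Moreover:

{\rm(i)} Outside a discrete subset of $\Sigma$, the cycle $C(t,c)$ meets $K$ at exactly one further point $\gamma(s)$, $t<s<t+1$. This point is simple and is coupled with $\gamma(t)$. Along $\Sigma$, the function $s(t)$ is smooth and $s'<0$.

{\rm(ii)} At the exceptional points, the cycle meets $K$ at two further points, and $s(t)$ either extends continuously or jumps downwards.
\end{prop}

\begin{proof}
Let $(t,c)\in W$, $C=C(t,c)$ and $p=\gamma(t)$. By (G1), the further points have total order at most two. This leaves three cases.

\smallskip
\noindent{\bf Case I:} \emph{one simple point $q$.} The velocity in the direction of $c$ is positive at $q$. So $W$ is locally a smooth graph over the $t$-axis, with the side $+$ of $q$ above it, and $q=\gamma(s(t))$ varies smoothly along it. By (R2), $\sigma$ either is constant across $W$ or passes upwards from $-1$ to $1$. The latter happens exactly when $p$ and $q$ are coupled, and then $q$ is positive.

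Let $H$ be the velocity along this graph, parameterized by $t$. Near $p$ the cycles are represented by $(x-t)^4m(x,t)$ with $m>0$. So $H$ has a triple zero at $p$ and is negative just after it. Also $H(q)=0$, because $q$ moves along the Legendrian curve $K$. By Lemma \ref{velocity}(i), this zero is simple and there are no others. Thus
\begin{equation}\label{signH}
H<0\text{ on the arc of $C$ from $p$ to $q$},\qquad H>0\text{ on the arc from $q$ to $p$}.
\end{equation}
Let $X$ be an element of the Lie algebra of ${\rm G}$ inducing this velocity, so that $H=\zeta(X)$ on $C$. Since $X$ is a contact vector field, $d(\zeta(X))=-d\zeta(X,\cdot)$ on $\xi$. At $q$, the vector $X$ equals $s'\gamma'(s)$ modulo $\tau_C$. Hence
$$0<dH(\tau_C)=-s'\,d\zeta(\gamma'(s),\tau_C).$$
If $q$ is positive, it follows that $s'<0$.

\smallskip
\noindent{\bf Case II:} \emph{one point $q$ of order two.} The velocities in the directions of $t$ and $c$ span the space of velocities with a triple zero at $p$. These have arbitrary $1$-jet at $q$, so $W$ is locally a cuspidal curve. By (R4), changing the label of $q$ from $1$ to $3$ adds one to the weight on both sides of $p$. So $\sigma$ is constant near $(t,c)$, and $(t,c)\notin\Sigma$.

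\smallskip
\noindent{\bf Case III:} \emph{two simple points.} Name them so that the cyclic order on $C$ is $(p,q_2,q_1)$. Locally $W$ is the union of two graphs $W_1,W_2$ as in Case I. By \eqref{signH}, the velocity along $W_1$ is negative at $q_2$. So the graphs cross transversally, and $W_1$ lies above $W_2$ before the crossing and below it afterwards.

By (R2), $\sigma$ is a non-decreasing function of the sides of $q_1$ and $q_2$. If it is constant, then $(t,c)\notin\Sigma$. If it depends on only one side, then $\Sigma$ follows one graph and $s$ is continuous. Two possibilities remain.

Suppose that $\sigma=1$ only above both graphs. Then $\Sigma$ follows first $W_1$ and then $W_2$. The third difference of $h$ is $2$. By (R3), the cyclic order on $K$ is $(p,q_2,q_1)$, so $s$ jumps downwards.

Suppose that $\sigma=-1$ only below both graphs. Then $\Sigma$ follows first $W_2$ and then $W_1$. The third difference is $-2$. The cyclic order on $K$ is $(p,q_1,q_2)$, and again $s$ jumps downwards.
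\end{proof}

The function $\sigma$ extends to a locally constant function on $\An\setminus\Sigma$. A vertical ray can cross $\Sigma$ only from $-1$ to $1$, so it meets $\Sigma$ at most once.

\begin{defn}
A parameter $t$ is \emph{clean} if the ray above it misses $\Sigma$. Otherwise, let $(t,c_*(t))$ be the point of intersection. The \emph{return map} $r(t)\in(t,t+1)$ is the function $s(t)$ of Proposition \ref{local}, made right-continuous at the exceptional points.
\end{defn}

Thus $r(t+1)=r(t)+1$, and $r$ is strictly decreasing on every interval without clean points. Both one-sided limits of $r$ at $t$ are parameters of points of $C(t,c_*(t))$.

\begin{prop}\label{clean}
If $t_0$ is clean, then $a(t_0)=0$ and $a'(t_0)>0$. Moreover, as $\epsilon\to0^+$,
\begin{equation}\label{slope}
r(t_0+\epsilon)=t_0+1-2\epsilon+O(\epsilon^2),\qquad r(t_0-\epsilon)=t_0+2\epsilon+O(\epsilon^2).
\end{equation}
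\end{prop}

\begin{proof}
By Proposition \ref{ends}(i), $\sigma=1$ on the whole ray above $t_0$. The first assertion follows from Proposition \ref{ends}(ii). In particular clean points are isolated. For each $c>0$ we have $\sigma=1$ near $(t_0,c)$, so $c_*(t)\to0$ as $t\to t_0$. Hence $C(t,c_*(t))$ tends to $C_{t_0}$.

The cycle $C_{t_0}$ has order five at $\gamma(t_0)$ and, by (G1), no other point on $K$. So $r(t)$ is congruent modulo $1$ to a number $s$ near $t_0$. In the normal form at $C_{t_0}$, the polynomial of $C(t,c_*(t))$ is $(u-u_1)^4(u-u_2)^2$, where $u_1$ and $u_2$ correspond to $t$ and $s$. It has no term of degree five. Thus $u_2=-2u_1$, and its five lower coefficients are $O(u_1^2)$. These coefficients are coordinates on $\Cy$, so the change of variable has the form $x-t_0=\kappa u+O(u^2+u_1^2)$, with $\kappa\ne0$ constant. Therefore $s-t_0=-2(t-t_0)+O((t-t_0)^2)$, which gives \eqref{slope}.
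\end{proof}

These facts already force two clean points. The third comes from the next proposition, which in the projective plane would say that an extremal inscribed conic with two prescribed points of tangency is unique.

\begin{prop}\label{exclusion}
Let $C$ and $C'$ be cycles meeting $K$ exactly at $p$ and $q$. Suppose that $p$ is supporting and $q$ is simple on $C$, while $q$ is supporting and $p$ is simple on $C'$. Then $p$ and $q$ are not coupled on both cycles.
\end{prop}

\begin{proof}
Suppose that they are. On each cycle, $\Delta_qh$ is then $1$ on the side $+$ of $p$ and $-1$ on the side $-$. Let $D_\theta=R_\theta C'$ be the pencil through $p$ and $q$. We have $C=D_{\theta_1}$ with $0<\theta_1<\pi$. For $0<\theta<\theta_1$, both points are simple on $D_\theta$. Fix a small $\eta>0$.

By Lemma \ref{rotate} applied to $C'$ at $q$, the cycle $D_\eta$ has $\Delta_qh=1$ on the side $+$ of $p$.

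On $C$, we have $\Delta_qh=-1$ for the label $2$ at $p$. By (R4), the same holds for the label $4$. By Lemma \ref{rotate} applied to $C$ at $p$, the cycle $D_{\theta_1-\eta}$ has $\Delta_qh=-1$ on the side $+$ of $p$.

Write $q=[\bq]$ and take $\delta>0$ small. The cycles $T^\bq_\delta D_\theta$, $\eta\le\theta\le\theta_1-\eta$, form an arc of the pencil through $q$ and $T^\bq_\delta p\notin K$, on which $q$ is simple. By Lemma \ref{velocity}(ii), its ends lie on the side $+$ of $p$, and they meet $K$ only at $q$. So $\Delta_qh$ is $1$ at the beginning of the arc and $-1$ at its end. This contradicts Lemma \ref{monotone}.
\end{proof}

\subsection{The proof of Theorem A}
Suppose that a rigid knot is not a cycle and that its cubic form changes sign at most four times. By Lemma \ref{generic}, we may assume that it is in general position and that $a$ has at most four zeros. At most two of them have $a'>0$. By Proposition \ref{clean}, there are at most two clean points modulo $1$. We exclude this in three steps.

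\smallskip
\noindent{\bf Step I.} If there is no clean point, then $r$ is decreasing on $\R$. This contradicts $r(t+1)=r(t)+1$.

\smallskip
\noindent{\bf Step II.} Suppose that $t_0$ is the only clean point. Then $r$ is strictly decreasing on $(t_0,t_0+1)$. But by \eqref{slope} its limits at both ends are $t_0+1$.

\smallskip
\noindent{\bf Step III.} Suppose that the clean points are $t_1<t_2<t_1+1$. Put $I=(t_1,t_2)$ and $J=(t_2,t_1+1)$. By \eqref{slope}, $r$ decreases on $I$ from $t_1+1$ to $t_2$, and $r-1$ decreases on $J$ from $t_2$ to $t_1$. Consider the generalized inverse
$$g(t)=\sup\{s\in J:r(s)-1>t\},\qquad t\in I .$$
It is non-increasing. It is continuous because $r$ is strictly decreasing on $J$. By \eqref{slope},
$$g(t_1+\epsilon)=t_1+1-\tfrac12\epsilon+O(\epsilon^2),\qquad g(t_2-\epsilon)=t_2+\tfrac12\epsilon+O(\epsilon^2).$$
So $r<g$ near $t_1$ and $r>g$ near $t_2$. Let $t_*=\inf\{t\in I:r(t)>g(t)\}$, a point of $I$. Then $r(t_*^-)\le g(t_*)\le r(t_*^+)$. Since $r$ can only jump downwards, it is continuous at $t_*$, and $r(t_*)=g(t_*)$. Call this value $s_*$.

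Choose $\tau_j\downarrow t_*$ with $g(\tau_j)<r(\tau_j)$. As $r(\tau_j)<s_*$, the intervals $(g(\tau_j),s_*)$ are non-empty. On them we have $t_*<r-1\le\tau_j$. Hence $r(s_*^-)=t_*+1$.

It follows that $C(t_*,c_*(t_*))$ passes through $\gamma(s_*)$ and that $C(s_*,c_*(s_*))$ passes through $\gamma(t_*)$. By (G2), neither cycle meets $K$ at a third point. So both fall under Proposition \ref{local}(i), and the two points are coupled on both. This contradicts Proposition \ref{exclusion} and proves Theorem A.\qed

\section{Curves without sextactic points}

\subsection{The proof of Theorem B}
For a non-zero $\be\in\C^3$ put
$$\psi=\langle\be,\Gamma\rangle,\qquad Q=Q_\be=2\psi\psi''-\psi'^2+2b\psi^2 .$$
From \eqref{ode}, and by inverting the Gram matrix \eqref{gram}, we get
\begin{equation}\label{Q}
Q'=2ia\psi^2,\qquad\langle\be,\be\rangle=|\psi'|^2-2\re(\bar\psi\psi'')-2b|\psi|^2 .
\end{equation}

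\noindent{\bf Step I.} Let $\langle\be,\be\rangle=-1$. Then $\psi$ never vanishes, and the periodic function $Q/\psi^2$ satisfies
$$\re(Q/\psi^2)=|\psi|^{-2}+2\big(\im(\psi'/\psi)\big)^2>0 .$$
So over one period $\arg Q$ changes by twice as much as $\arg\psi$.

In an orthonormal basis ending with $\be$ we have $\Gamma=-\psi\cdot(\gamma,1)$, with $\gamma$ in the unit sphere of $\C^2$. The Maslov index is the winding number of $\det(\gamma,\gamma')$. Since $\gamma''\equiv-|\gamma'|^2\gamma$ modulo $\C\gamma'$, the normalization of $\Gamma$ says that $\psi^3|\gamma'|^2\det(\gamma,\gamma')$ is constant. Hence $\arg\psi$ changes by $-2\pi\mathfrak r/3$ and $\arg Q$ by $-4\pi\mathfrak r/3$. By \eqref{Q}, $(\arg Q)'=2a\re(\psi^2/Q)$. Therefore
$$\mathfrak r=-\oint a\varrho\,dt,\qquad\varrho=\frac3{2\pi}\re\frac{\psi^2}Q>0 .$$

\noindent{\bf Step II.} Let $\gamma$ be generic and oriented so that $a>0$. For every negative vector $\be$, Step I shows that $\arg Q_\be$ is increasing and gains $4\pi|\mathfrak r|/3$ in a period.

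Suppose that a point $[\be_0]\in\Sp$ lies on $C_t$ for $N$ values of $t$ in one period. At such a value, a multiple of $\be_0$ lies in $V_t$. For this multiple, $\psi,\psi',\psi''$ are real at $t$, so \eqref{Q} gives $Q_{\be_0}(t)=0$. The function $\psi$ is a non-zero solution of \eqref{ode}, so it vanishes to finite order. By $Q'=2ia\psi^2$, the zero of $Q_{\be_0}$ has odd order.

Thus $Q_{\be_0}$ points in almost opposite directions at the ends of a short interval around $t$. The same holds for $Q_\be$ if $\be$ is negative and close to $\be_0$. The increasing function $\arg Q_\be$ therefore gains at least $\pi-\epsilon$ on each of $N$ disjoint intervals, with $\epsilon$ arbitrarily small. Hence $N\le4|\mathfrak r|/3$.\qed

\subsection{The proof of Theorem C}
Let $a>0$ and $|\mathfrak r|=1$. By Step II above, the cycles $C_t$, $t\in\R/\Z$, are pairwise disjoint. So $\gamma$ is a knot $K$. The union of the cycles is an embedded topological torus $\mathcal T$, fibered by the $C_t$, and $K$ is a section.

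By \eqref{oscvel}, $\mathcal T$ is smooth away from $K$. By \eqref{osc}, $f_t(x)$ is strictly monotone in $t$. So near $K$ the torus is the graph of a continuous function of $(x,z)$. In particular it is locally flat, and it induces on $K$ the framing $\partial_z$, which is the contact framing.

Integrating \eqref{oscvel} shows that, for small $\delta>0$, the cycle $C_{t+\delta}$ is the $1$-jet of a strictly negative function over $C_t$. Hence two fibers have linking number $\mathfrak{tb}(C_t)=-1$.

By Alexander's theorem, $\mathcal T$ bounds a solid torus. In the meridian-longitude basis, a simple curve of class $(m,l)$ has linking number $ml$ with its parallel copy on $\mathcal T$. So the fibers have class $\pm(1,-1)$. They are isotopic to the core, which is therefore unknotted. The class $(m,l)$ of the section $K$ satisfies $|m+l|=1$. Thus $K$ is a torus knot of type $(-n-1,n)$ with $\mathfrak{tb}=ml=-n(n+1)$, for some $n\ge0$. Bennequin's inequality \cite{Be} excludes an unknot with $\mathfrak{tb}=0$, so $n\ge1$.

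Conversely, $\gamma_n$ is a Legendrian torus knot of type $(-n-1,n)$, and $\det(\gamma_n,\gamma_n')$ has winding number one. It is an orbit of a one-parameter group, so its function $a$ is constant. By Theorem B this constant is not zero, and $\gamma_n$ is generic. Legendrian unknots and torus knots are determined by their knot type, $\mathfrak{tb}$ and $\mathfrak r$ \cite{EF,EH}. Since no generic closed curve has $\mathfrak r=0$, the last assertion follows.\qed

\subsection{Examples}
Parameterize a cycle with $b=1/2$, so that its period is $2\pi$. By the first variation formula of \cite{MS}, a Legendrian deformation with $\im\langle\Gamma,\partial_\epsilon\Gamma\rangle=\chi$ at $\epsilon=0$ has
$$a=-\tfrac\epsilon6\big(\chi^{(5)}+5\chi'''+4\chi'\big)+O(\epsilon^2).$$
For $\chi=\cos3t$ and small $\epsilon\neq0$ we get a standard unknot with exactly six sextactic points. So Theorem A is sharp.

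For $\chi=\cos(t/2)$ on the doubly covered cycle we get a knot with exactly two sextactic points and $\mathfrak r=0$. It is the satellite of the cycle by the two-strand braid with one positive crossing, taken in the contact framing. Hence it is the $(2,-1)$-cable of the unknot, which is an unknot, and $\mathfrak{tb}=-4+1=-3$. The knot $\gamma_1$ is an unknot with $\mathfrak{tb}=-2$ and no sextactic points.

Finally, let $w(t)$ be a plane curve with $w'=e^{i\theta}$ and curvature $k=\theta'$. The normalized lift of the Legendrian curve above it is $\Gamma=e^{-i\theta/3}(1,w,\nu+\frac i2|w|^2)$. One finds $b=k^2/6$, and the first component of \eqref{ode} gives
$$a=-\tfrac13\big(k''+\tfrac29k^3\big).$$
Under the hypotheses of the Corollary, the Legendrian curve is closed because the signed area is zero. It is embedded because each lobe has non-zero area. Its diagram has one crossing, so it is an unknot with $\mathfrak{tb}=\pm1$, and the sign is negative by \cite{Be}. The Corollary now follows from Theorem A.

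\begin{thebibliography}{NRSSZ}

\bibitem[Ar1]{Ar1} V. I. Arnold, \emph{Topological invariants of plane curves and caustics}, Univ. Lecture Ser. 5, Amer. Math. Soc., 1994.

\bibitem[Ar2]{Ar2} V. I. Arnold, \emph{Towards the Legendre Sturm theory of space curves}, Funct. Anal. Appl. 32 (1998), 75--80.

\bibitem[Be]{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem[BG]{BG} J. W. Bruce and P. J. Giblin, \emph{Curves and singularities}, 2nd ed., Cambridge Univ. Press, 1992.

\bibitem[Ch]{Ch} Yu. Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. 150 (2002), 441--483.

\bibitem[CP]{CP} Yu. Chekanov and P. Pushkar', \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60 (2005), 95--149.

\bibitem[CN]{CN} W. Chongchitmate and L. Ng, \emph{An atlas of Legendrian knots}, Exp. Math. 22 (2013), 26--37.

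\bibitem[DR]{DR} G. Dimitroglou Rizell, \emph{Lifting pseudo-holomorphic polygons to the symplectisation of $P\times\R$ and applications}, Quantum Topol. 7 (2016), 29--105.

\bibitem[EHK]{EHK} T. Ekholm, K. Honda and T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016), 2627--2689.

\bibitem[EF]{EF} Y. Eliashberg and M. Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009), 77--127.

\bibitem[EH]{EH} J. Etnyre and K. Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. 1 (2001), 63--120.

\bibitem[GTT]{GTT} E. Ghys, S. Tabachnikov and V. Timorin, \emph{Osculating curves: around the Tait-Kneser theorem}, Math. Intelligencer 35 (2013), 61--66.

\bibitem[Go]{Go} W. Goldman, \emph{Complex hyperbolic geometry}, Oxford Univ. Press, 1999.

\bibitem[Gu]{Gu} S. Guillermou, \emph{The three cusps conjecture}, arXiv:1603.07876.

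\bibitem[GKS]{GKS} S. Guillermou, M. Kashiwara and P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012), 201--245.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[MO]{MO} Y. Matsumoto and J. O'Hara, \emph{CR-invariant energy of Legendrian knots in the Heisenberg group}, arXiv:2604.25713.

\bibitem[Mu]{Mu} S. Mukhopadhyaya, \emph{New methods in the geometry of a plane arc}, Bull. Calcutta Math. Soc. 1 (1909).

\bibitem[MS]{MS} E. Musso and F. Salis, \emph{The Cauchy-Riemann strain functional for Legendrian curves in the $3$-sphere}, arXiv:2003.01713.

\bibitem[NRSSZ]{NRSSZ} L. Ng, D. Rutherford, V. Shende, S. Sivek and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020), 2149--2286.

\bibitem[STZ]{STZ} V. Shende, D. Treumann and E. Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. 207 (2017), 1031--1133.

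\bibitem[TU]{TU} G. Thorbergsson and M. Umehara, \emph{Sextactic points on a simple closed curve}, Nagoya Math. J. 167 (2002), 55--94.

\bibitem[Vi]{Vi} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

\end{thebibliography}

\end{document}
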